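\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{{\bf 1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\id}{{\rm id}}
\newcommand{\wt}{{\rm wt}\,}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\pf}{\noindent{\bf Proof: \,}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large {\bf Rationality of vertex operator algebra $V_L^+$:\\ a direct proof}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $L$ be a positive definite even lattice and $\theta$ the standard involution of $V_L$. It is shown by formal calculus that every admissible module for the fixed point subalgebra $V_L^+$ embeds in the direct sum of an admissible $V_L$-module and an admissible $\theta$-twisted $V_L$-module. This gives a short proof of the theorem of Abe and Dong--Jiang--Lin that $V_L^+$ is rational.
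\end{abstract}

\section{Introduction}

A vertex operator algebra is rational if all of its admissible modules are completely reducible. A basic problem of orbifold theory is to pass this property from a vertex operator algebra $V$ to the subalgebra $V^G$ fixed by a finite group $G$. The difficulty is that a $V^G$-module comes with no operators attached to the vectors outside $V^G$.

The best known example is the subalgebra $V_L^+$ of a lattice vertex operator algebra $V_L$ fixed by the lift $\theta$ of $-1$. Its rationality was proved by Abe \cite{A2} in rank one and by Dong, Jiang and Lin \cite{DJL} in general. These proofs need the classification of irreducible modules \cite{DN}, \cite{AD}, the fusion rules \cite{A1}, \cite{ADL} and $C_2$-cofiniteness \cite{Y}, \cite{ABD}. They also need an explicit study of the Zhu algebra, after which the extension groups are treated pair by pair. Tanabe \cite{T} extended the result to weak modules and nondegenerate lattices with the help of computer algebra. The theorem is now also a case of general results on orbifolds due to Miyamoto \cite{Mi}, Carnahan and Miyamoto \cite{CM}, McRae \cite{Mc1}, \cite{Mc2} and Riesen \cite{R}. That route goes through the $C_2$-cofiniteness of the orbifold, logarithmic tensor product theory and modular invariance.

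In this paper we give a proof which uses none of these results and is the same in every rank. The only input from representation theory is the complete reducibility of untwisted and $\theta$-twisted modules for $V_L$ itself.

The proof has three steps. Let $M$ be an admissible $V_L^+$-module. First, we consider correlation functions on $M$ with an even number of insertions from the $-1$ eigenspace $V_L^-$. They make sense as formal power series near the point where all the variables $z_i$ equal $1$. Two vectors of $V_L^-$ fuse into $V_L^+$, so the sum $E_i+E_k$ of their Euler operators $E_i=z_i\partial/\partial z_i$ acts on such a series semisimply with integer eigenvalues. The identity
$$2E_i=(E_i+E_k)+(E_i+E_l)-(E_k+E_l)$$
then shows that the series is a Laurent polynomial in the $z_i^{1/2}$. Second, we expand these functions at the origin. This defines the missing vertex operators on a larger space, which is the sum of an untwisted and a twisted $V_L$-module. Third, we restrict complements from this space to $M$.

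Several ideas here have precedents. The plan of deducing semisimplicity for $V^G$ from that of the twisted $V$-modules is carried out in \cite{Mc1}, under the assumption that a vertex tensor category of $V^G$-modules is available. The closest work to our first step is \cite{R}. There Riesen obtains differential equations in a relative $C_2$-quotient by translating an invariant cluster of insertions, and produces enough equations by adding pairs of fields which fuse to the vacuum. We use the same two devices, with dilations in place of translations and matrix coefficients of a module in place of the $C_2$-quotient. The second step is a variant of Li's regular representation \cite{L1}, \cite{L2} and its twisted form \cite{LS}. The point which appears to be new is that these tools induce an arbitrary admissible module directly, with no finiteness assumption (Proposition \ref{poly} and Theorem \ref{embed}).

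Section 2 contains the definitions and two standard facts of formal calculus. In Section 3 we collect what is needed about $V_L$. The correlation functions are studied in Section 4 and the induced module is constructed in Section 5. The rationality of $V_L^+$ is proved in Section 6.

\section{Preliminaries}

In this section we fix the terminology, following \cite{FLM} and \cite{DLM2}, and record the forms of commutativity and associativity to be used.

Let $V$ be a vertex operator algebra with an automorphism $\theta$ of order $2$, and let $V^{\pm}$ be the $\pm1$ eigenspaces. A nonzero vector of $V_n\cap V^+$ is called {\em even}, one of $V_n\cap V^-$ is called {\em odd}, and both are called {\em homogeneous} of weight $n$. For homogeneous $a,b$ let $N(a,b)$ be the least even integer $N\geq0$ with $x^NY(a,x)b\in V[[x]]$. By skew symmetry $N(a,b)=N(b,a)$. As usual, binomials are expanded in nonnegative powers of the second summand.

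\begin{definition}\label{def}{\rm
Let $\tau\in\{0,1\}$. For homogeneous $a$ put $\rho=0$ if $a$ is even and $\rho=\tau/2$ if $a$ is odd. An {\em admissible $\theta^\tau$-twisted $V$-module} is a space $M=\bigoplus_nM(n)$, graded by $\Z_{\geq0}$ if $\tau=0$ and by $\frac12\Z_{\geq0}$ if $\tau=1$, with a linear map $a\mapsto Y_M(a,z)=\sum_{r\in\rho+\Z}a_rz^{-r-1}$ such that $Y_M(\1,z)=\id$, $a_rM(n)\subset M(n+\wt a-r-1)$, and
\begin{multline}\label{jac}
z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)Y_M(a,z_1)Y_M(b,z_2)-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)Y_M(b,z_2)Y_M(a,z_1)\\
=z_2^{-1}\Big(\frac{z_1-z_0}{z_2}\Big)^{-\rho}\delta\Big(\frac{z_1-z_0}{z_2}\Big)Y_M(Y(a,z_0)b,z_2).
\end{multline}
For $\tau=0$ this does not involve $\theta$, and $M$ is called an {\em admissible $V$-module}. We call $V$ {\em rational} (resp.\ {\em $\theta$-rational}) if every such module with $\tau=0$ (resp.\ $\tau=1$) is a direct sum of irreducible graded submodules.}
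\end{definition}

The graded submodules of $M$ are the submodules for the associative algebra generated by the $a_r$ and the projections $\pi_n:M\to M(n)$. So $M$ is completely reducible if and only if each graded submodule is a direct summand.

The following form of the Jacobi identity is well known (cf.\ \cite{Do}).

\begin{lem}\label{dual}
In the presence of the other conditions of Definition \ref{def}, the identity (\ref{jac}) for homogeneous $a,b$ is equivalent to the two identities
\begin{gather}
G(z_1,z_2):=(z_1-z_2)^NY_M(a,z_1)Y_M(b,z_2)w=(z_1-z_2)^NY_M(b,z_2)Y_M(a,z_1)w,\label{comm}\\
G(z_2+z_0,z_2)=z_0^NY_M(Y(a,z_0)b,z_2)w\label{assoc}
\end{gather}
for all $w\in M$, where $N=N(a,b)$.
\end{lem}

\pf Applying ${\rm Res}_{z_0}z_0^N$ to (\ref{jac}) gives (\ref{comm}). If (\ref{comm}) holds, the powers of both variables in $G$ are bounded below, and $z_0^N$ times the left side of (\ref{jac}) sends $w$ to
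$$z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big)G(z_1,z_2)=z_2^{-1}\Big(\frac{z_1-z_0}{z_2}\Big)^{-\rho}\delta\Big(\frac{z_1-z_0}{z_2}\Big)G(z_2+z_0,z_2).$$
Hence (\ref{jac}) is then equivalent to (\ref{assoc}). \qed

\medskip
By a {\em family} we mean a finite set $S$ with a homogeneous vector $a^i$ and a variable $x_i$ for each $i\in S$. A subset $I\subset S$ is {\em even} if $a^i$ is odd for an even number of $i\in I$. Write $N_{ij}=N(a^i,a^j)$ and set
\begin{gather*}
Q_I(x)=\prod_{\{i,j\}\subset I}(x_i-x_j)^{N_{ij}}\prod_{i\in I}Y(a^i,x_i),\qquad P_I(x)=Q_I(x)\1,\\
\nu_I=\sum_{i\in I}\wt a^i-\sum_{\{i,j\}\subset I}N_{ij},
\end{gather*}
where $\{i,j\}$ runs over two-element subsets. By (\ref{comm}) the order of the vertex operators is immaterial. Therefore the powers of every $x_i$ in $Q_I(x)c$ are bounded below for $c\in V$, and $P_I$ is a power series. The coefficient in $P_I$ of a monomial of degree $k$ has weight $\nu_I+k$. It lies in $V^+$ if $I$ is even and in $V^-$ otherwise.

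\begin{lem}\label{cluster}
Let $Q_I(t+x)$ be obtained by replacing each $x_i$ with $t+x_i$. Then
$$Q_I(t+x)=Y(P_I(x),t).$$
\end{lem}

\pf Let $c$ be homogeneous. Form $I'=I\sqcup\{0\}$ with $a^0=c$, and put $\Pi=\prod_{i\in I}(t+x_i)^{N_{0i}}$. We have $L(-1)P_{I'}=\sum_{i\in I'}\partial P_{I'}/\partial x_i$, so $e^{tL(-1)}$ translates all the variables of $P_{I'}$ by $t$. By skew symmetry,
$$\Pi\,Y(P_I(x),t)c=e^{tL(-1)}\Pi\,Y(c,-t)P_I(x)=e^{tL(-1)}P_{I'}\big|_{x_0=-t}=\Pi\,Q_I(t+x)c.$$
Now cancel $\Pi$, which is invertible in $\C((t))[[x_i\,|\,i\in I]]$. \qed

\section{Vertex operator algebras $V_L$ and $V_L^+$}

In this section we recall the two properties of $V_L$ that enter the proof.

Let $L\neq0$ be a positive definite even lattice of rank $d$ and $\h=\C\otimes_{\Z}L$. Let $V_L=M(1)\otimes\C^{\epsilon}[L]$ be the lattice vertex operator algebra \cite{FLM}, where $M(1)$ is the Heisenberg vertex operator algebra of $\h$ and $\epsilon:L\times L\to\{\pm1\}$ is the usual bimultiplicative cocycle. The automorphism $\theta$ is given by
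$$\theta\big(\be_1(-n_1)\cdots\be_k(-n_k)e^{\al}\big)=(-1)^k\be_1(-n_1)\cdots\be_k(-n_k)e^{-\al},$$
and $V_L^+$ is its fixed point subalgebra.

The first property is that $V=V_L$ contains a vector $h$ such that
\begin{equation}\label{H}
h\mbox{ is odd},\qquad \wt h=1,\qquad x^2Y(h,x)h\in\1+xV[[x]].
\end{equation}
Indeed, take $h=\be(-1)\1$ with $\be\in\h$ and $(\be,\be)=1$. If $a^k=a^l=h$ in a family, then $N_{kl}=2$ and $P_{\{k,l\}}(0,0)=\1$. So Lemma \ref{cluster} gives
\begin{equation}\label{hh}
Q_{\{k,l\}}(t,t)=\id.
\end{equation}

The second property is the following result of \cite{D1}, \cite{D2} and \cite{DLM1}.

\begin{theorem}\label{lattice}
$V_L$ is rational and $\theta$-rational.
\end{theorem}

\pf For rationality see \cite[Theorem 3.16]{DLM1}. We recall the standard argument for twisted modules (\cite{D2}, \cite[Section 4]{BK}), to make clear that it applies to all admissible ones.

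Let $X$ be an admissible $\theta$-twisted module. The modes $\be(r)$, for $\be\in\h$ and $r\in\frac12+\Z$, generate a Heisenberg algebra. By \cite[Theorem 1.7.3]{FLM}, $X=M(1)(\theta)\otimes\Omega$, where $M(1)(\theta)$ is the irreducible Fock module and $\Omega$ is the graded vacuum space. On $\Omega$ the operator $L(0)$ is the scalar $d/16$. The commutators of $Y_X(e^\al,z)$ with the $\be(r)$ and with $L(0)$ therefore force
$$Y_X(e^\al,z)=(4z)^{-(\al,\al)/2}\exp\Big(\sum_{r>0}\frac{\al(-r)}{r}z^r\Big)\exp\Big(-\sum_{r>0}\frac{\al(r)}{r}z^{-r}\Big)\otimes U_\al$$
for a degree preserving operator $U_\al$ on $\Omega$, with $U_0=1$. Replacing $z^{1/2}$ by $-z^{1/2}$ turns $Y_X(a,z)$ into $Y_X(\theta a,z)$, so $U_{-\al}=U_\al$.

By linearity (\ref{assoc}) holds for $a=e^\al$, $b=e^\be$ and large $N$. Normal ordering the exponentials on its left side produces the factor $\big((z_1^{1/2}-z_2^{1/2})/(z_1^{1/2}+z_2^{1/2})\big)^{(\al,\be)}$, with leading term $(z_0/4z_2)^{(\al,\be)}$ at $z_1=z_2+z_0$. Comparing lowest powers of $z_0$ gives $U_\al U_\be=\epsilon(\al,\be)U_{\al+\be}$. In particular $U_{2\al}=\pm1$, so the operators $\pm U_\al$ form a finite group. By Maschke's theorem $\Omega$ is a direct sum of irreducible modules $T$ for this group, each lying in a single degree. Then $X$ is the direct sum of the irreducible submodules $M(1)(\theta)\otimes T$. \qed

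\section{Correlation functions of a $V^+$-module}

From now on $V$ is any vertex operator algebra with an involution $\theta$ and a vector $h$ satisfying (\ref{H}), and $M=\bigoplus_{p\geq0}M(p)$ is an admissible $V^+$-module. In this section we show that the correlation functions of $M$ are Laurent polynomials in the square roots of the variables.

We always write $z=1+x$ and $z_i=1+x_i$, and regard $z_i^{\la_i}$ as a binomial series in $x_i$. Put $E_i=z_i\partial/\partial x_i$ and $E_I=\sum_{i\in I}E_i$. For a tuple $\la=(\la_i)_{i\in S}$ put $z^\la=\prod_iz_i^{\la_i}$ and $\la_I=\sum_{i\in I}\la_i$. For any vector space $X$, the joint eigenvectors of the $E_i$ in $X[[x_i\,|\,i\in S]]$ are the series $vz^\la$ with $v\in X$, since such an eigenvector is determined by its eigenvalues and constant term. In particular the $z^\la$ are linearly independent. So $X[z^{\pm1/2},(z-1)^{-1}]$ is a subspace of $X((x))$. Its elements may also be expanded at $z=0$, and we denote this expansion by
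$$\iota:X[z^{\pm1/2},(z-1)^{-1}]\to X((z^{1/2})).$$

For $m\in M$ and $p\in\Z_{\geq0}$ define a linear map $f^m_p:V\to M(p)$ by
$$f^m_p(c)=\pi_pY_M(c,1)m\quad(c\in V^+),\qquad f^m_p(V^-)=0.$$
It is applied to series coefficient by coefficient. In this section we fix $p$ and $m\in M(q)$.

\begin{lem}\label{two}
Let $b,c$ be even. Then $f^m_p(Y(b,x)c)\in M(p)[z^{\pm1},(z-1)^{-1}]$ and
\begin{equation}\label{linear}
\iota f^m_p(Y(b,x)c)=\pi_pY_M(c,1)Y_M(b,z)m.
\end{equation}
The function $z^{\wt b}f^m_p(Y(b,x)c)$ has a pole of order at most $q$ at $z=0$ and at most $p$ at $z=\infty$. For $c=\1$ it equals $z^{p-q}f^m_p(b)$.
\end{lem}

\pf Form $G$ as in (\ref{comm}) from $b,c$ and $m$. The series $\pi_pG$ is homogeneous and has powers bounded below, so it is a Laurent polynomial. By (\ref{assoc}), $f^m_p(Y(b,x)c)=(z-1)^{-N}\pi_pG(z,1)$. By (\ref{comm}), the expansion of this function at $0$ is (\ref{linear}), and its expansion at $\infty$ is $\pi_pY_M(b,z)Y_M(c,1)m$. The coefficient of $z^k$ in $z^{\wt b}Y_M(b,z)$ raises degrees by $k$. Since $M$ has no negative degrees, $k\geq-q$ in the first expansion and $k\leq p$ in the second. If $c=\1$, only $k=p-q$ occurs. \qed

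\medskip
The bounds in Lemma \ref{two} do not depend on $b$ and $c$. This allows us to replace $b$ and $c$ by clusters of vectors.

\begin{lem}\label{euler}
Let $S=I\sqcup J$ be a family with $I$ and $J$ even, and let $F=f^m_p(P_S)$. Then $F$ is a finite sum of eigenvectors of $E_I$ whose eigenvalues are integers $\geq-q-\nu_I$. Moreover $E_SF=(p-q-\nu_S)F$.
\end{lem}

\pf Put $u=1+t$. Let $F_u$ be the power series in $t$ and the $x_i$ obtained from $F$ by the substitution $z_i\mapsto uz_i$, that is $x_i\mapsto t+ux_i$, for $i\in I$. We have
$$P_S=\prod_{i\in I,\,j\in J}(z_i-z_j)^{N_{ij}}\,Q_I(x)P_J(x),\qquad P_I(ux)=u^{L(0)-\nu_I}P_I(x).$$
So Lemma \ref{cluster} gives
\begin{equation}\label{scale}
u^{\nu_I}F_u=\prod_{i\in I,\,j\in J}(uz_i-z_j)^{N_{ij}}\,f^m_p\big(Y(u^{L(0)}P_I(x),t)P_J(x)\big)
\end{equation}
in $M(p)((t))[[x_i\,|\,i\in S]]$. Set $D=\sum_{i\in I,j\in J}N_{ij}$, and consider the coefficient in (\ref{scale}) of any monomial in the $x_i$. On the right it is a finite sum of terms $g(u)u^{\wt b}f^m_p(Y(b,t)c)$, with $b,c$ even and $g$ a polynomial of degree at most $D$. By Lemma \ref{two} it is a rational function of $u$ with poles only at $0,1,\infty$, of order at most $q$ at $0$ and at most $p+D$ at $\infty$. The left side shows that there is no pole at $u=1$.

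Hence every such coefficient of $F_u$ is a linear combination of the powers $u^k$, where $k$ runs over the integers with $-q\leq k+\nu_I\leq p+D$. Thus $\prod_k(u\,\partial/\partial t-k)F_u=0$. Since $u\,\partial F_u/\partial t=(E_IF)_u$ holds for any power series $F$, setting $t=0$ gives $\prod_k(E_I-k)F=0$. This proves the first assertion.

For $I=S$, (\ref{scale}) and the last statement of Lemma \ref{two} give $F_u=u^{p-q-\nu_S}F$, which proves the second. \qed

\begin{proposition}\label{poly}
For every family $S$, the series $f^m_p(P_S)$ is a finite sum of terms $v_\la z^\la$ with $v_\la\in M(p)$ and $\la\in(\frac12\Z)^S$, where each $\la$ satisfies
\begin{equation}\label{exp}
q+\nu_S+\la_S=p,\qquad q+\nu_I+\la_I\in\Z_{\geq0}\ \mbox{ for all }I\subset S\mbox{ with }S\setminus I\mbox{ even}.
\end{equation}
\end{proposition}

\pf Let $F=f^m_p(P_S)$. We may assume that $S$ is even, since otherwise $F=0$. Form $S'=S\sqcup\{k,l\}$ with $a^k=a^l=h$, and let $F'=f^m_p(P_{S'})$.

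Fix $i\in S$. We claim that $g_i(E_i)F'=0$ for a nonzero polynomial $g_i$ whose roots are simple and lie in $\frac12\Z$. If $a^i$ is even, this is Lemma \ref{euler} for the subset $\{i\}$ of $S'$. If $a^i$ is odd, the lemma applies to $\{i,k\}$, $\{i,l\}$ and $\{k,l\}$. The three Euler operators commute, so $F'$ is a finite sum of joint eigenvectors with integer eigenvalues. The claim follows from
$$2E_i=E_{\{i,k\}}+E_{\{i,l\}}-E_{\{k,l\}}.$$

By (\ref{hh}),
$$F'\big|_{x_k=x_l=t}=\prod_{j\in S}(t-x_j)^{2N(h,a^j)}\,F.$$
So $F$ is obtained from $F'$ by setting $x_k=x_l=t$ and taking the coefficient of the highest power of $t$ in this product. Both operations commute with $E_i$. Hence $g_i(E_i)F=0$ for all $i\in S$, and $F$ is a finite sum of joint eigenvectors $v_\la z^\la$ with $\la\in(\frac12\Z)^S$. Finally, $E_Iz^\la=\la_Iz^\la$, so (\ref{exp}) is Lemma \ref{euler} for $S$. \qed

\section{Induction from $V^+$ to $V$}

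In this section we embed $M$ in a space on which all of $V$ acts. Its elements are the systems of matrix coefficients that satisfy the conclusion of Proposition \ref{poly}.

For $q\in\frac12\Z$ let $W(q)$ be the space of sequences $f=(f_p)_{p\in\Z_{\geq0}}$ of linear maps $f_p:V\to M(p)$ with the following property: for every family $S$ and every $p$, the series $f_p(P_S)$ is a finite sum of terms $v_\la z^\la$ with $\la\in(\frac12\Z)^S$ satisfying (\ref{exp}). We call the $\la$ with $v_\la\neq0$ the {\em exponents} of $f$. For a family consisting of one vector $c$ we get $f_p(P_S)=f_p(c)z^{p-q-\wt c}$. So the sum of the $W(q)$ is direct, and we set
$$W=\bigoplus_{q\in\frac12\Z}W(q).$$
By Proposition \ref{poly}, $f^m=(f^m_p)_p$ lies in $W(q)$ for $m\in M(q)$.

\begin{lem}\label{bound}
$W(q)=0$ for $q<-1$.
\end{lem}

\pf Let $f\in W(q)$. If $c$ is even, then (\ref{exp}) cannot hold for the family $(c)$ and $I=\emptyset$, so $f_p(c)=0$. If $c$ is odd, take the family $(a^1,a^2,a^3)=(h,h,c)$. By (\ref{exp}) for $I=\{1\}$ and $I=\{2\}$, every exponent has $\la_1,\la_2\geq-q-1>0$. Setting $x_1=x_2=x$ and $x_3=0$ in $f_p(P_S)$ therefore leaves only positive powers of $z$. By (\ref{hh}) the result is $(z-1)^{2N(h,c)}f_p(c)$. Hence $f_p(c)=0$. \qed

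\medskip
Let $f\in W$. For the family $(a,c)$ we have $P_S(x,0)=x^{N(a,c)}Y(a,x)c$, so $f_p(Y(a,x)c)$ lies in $M(p)[z^{\pm1/2},(z-1)^{-1}]$. We may thus define $Y_W(a,z)f=\sum_{r\in\frac12\Z}(a_rf)z^{-r-1}$ by
\begin{equation}\label{action}
(Y_W(a,z)f)_p(c)=\iota f_p(Y(a,x)c)\qquad(a,c\in V).
\end{equation}
Each $a_rf$ is a sequence of linear maps $V\to M(p)$, and $Y_W(\1,z)=\id$.

\begin{lem}\label{stable}
For homogeneous $a$ we have $a_rW(q)\subset W(q+\wt a-r-1)$.
\end{lem}

\pf Let $f\in W(q)$, let $S$ be a family, and form $S'=S\sqcup\{0\}$ with $a^0=a$. Then $P_{S'}=\prod_{i\in S}(z_i-z_0)^{N_{0i}}Y(a,x_0)P_S$. Apply $f_p$, and then apply $\iota$ in the variable $z_0$ to the coefficient of each monomial in the $x_i$, $i\in S$. In $\C[[z_0,x_i]]$ the element $z_i-z_0$ has the inverse $\sum_{k\geq0}z_0^kz_i^{-k-1}$. Hence
\begin{equation}\label{key}
(Y_W(a,z_0)f)_p(P_S)=\prod_{i\in S}(z_i-z_0)^{-N_{0i}}\,f_p(P_{S'}).
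\end{equation}
It follows that $(a_rf)_p(P_S)$ is a finite sum of terms $v_\mu z^\mu$, where
\begin{equation}\label{shift}
\mu_i=\la_i-N_{0i}-k_i\quad(i\in S),\qquad \la_0+k_S=-r-1
\end{equation}
for some $k\in(\Z_{\geq0})^S$ and some exponent $\la$ occurring in $f_p(P_{S'})$. With $q'=q+\wt a-r-1$ this gives
$$q'+\nu_I+\mu_I=q+\nu_{I\cup\{0\}}+\la_{I\cup\{0\}}+k_{S\setminus I}\qquad(I\subset S).$$
The complement of $I\cup\{0\}$ in $S'$ is $S\setminus I$. So (\ref{exp}) for $(q,\la)$ implies (\ref{exp}) for $(q',\mu)$. \qed

\medskip
By Lemmas \ref{bound} and \ref{stable}, $Y_W(a,z)f\in W((z^{1/2}))$.

\begin{lem}\label{local}
The operators $Y_W$ satisfy (\ref{comm}) and (\ref{assoc}).
\end{lem}

\pf Let $G=(z_1-z_2)^NY_W(a,z_1)Y_W(b,z_2)f$ with $N=N(a,b)$. Take the family $(a^1,a^2,a^3)=(a,b,c)$ and put
$$R=f_p(Q_{\{1,2\}}(x_1,x_2)c)=(1-z_1)^{-N_{13}}(1-z_2)^{-N_{23}}\,f_p(P_{\{1,2,3\}})\big|_{x_3=0}.$$
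Applying (\ref{key}) twice and setting $x_3=0$, we find that $G_p(c)$ is the expansion of $R$ at $z_1=z_2=0$. Since $R$ is unchanged when $(a,z_1)$ and $(b,z_2)$ are interchanged, (\ref{comm}) follows.

The coefficient of $z_0^k$ in $G(z_2+z_0,z_2)$ is obtained by applying $\frac1{k!}(\partial/\partial z_1)^k$ and setting $z_1^{1/2}=z_2^{1/2}$. This operation commutes with expansion at the origin. By (\ref{assoc}) for $V$ itself, it sends $R$ to the coefficient of $z_0^k$ in $z_0^Nf_p(Y(Y(a,z_0)b,x_2)c)$. In view of (\ref{action}), this proves (\ref{assoc}). \qed

\medskip
For $\tau\in\{0,1\}$ let $W^\tau$ be the span of those $f\in W(q)$, for all $q$, whose exponents satisfy $\la_i\in\frac\tau2+\Z$ whenever $a^i$ is odd.

\begin{theorem}\label{embed}
We have $W=W^0\oplus W^1$. After all degrees are raised by $1$, $W^\tau$ is an admissible $\theta^\tau$-twisted $V$-module. The map $m\mapsto f^m$ is an embedding of graded $V^+$-modules $M\to W$.
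\end{theorem}

\pf Subtracting the two conditions in (\ref{exp}) shows that $\la_J\in\Z$ for every exponent $\la$ and every even subset $J$. So $\la_i\in\Z$ if $a^i$ is even, and $\la_i\equiv\la_j$ modulo $\Z$ if $a^i$ and $a^j$ are odd. In (\ref{shift}) we have $\mu_i\equiv\la_i$ and $r\equiv\la_0$ modulo $\Z$. Consequently:

(1) each $W^\tau$ is stable under all the $a_r$;

(2) if $a$ is even, then $a_r=0$ for $r\notin\Z$;

(3) if $a$ is odd and $r\in\frac\tau2+\Z$, then $a_rW\subset W^\tau$ and $a_rW^{1-\tau}=0$.

\noindent By the first condition in (\ref{exp}), the degrees occurring in $W^0$ are integers. Lemmas \ref{bound}--\ref{local} and Lemma \ref{dual} now show that $W^\tau$ is a module of the stated kind.

Take $a=b=h$, $w=f$ and $z_0=0$ in (\ref{assoc}). By (\ref{H}) we get $f=G(z_2,z_2)$, so every $f\in W$ is a finite linear combination of the vectors $h_rh_sf$. By (3), $W=W^0+W^1$ and $W^0\cap W^1=0$.

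The map $m\mapsto f^m$ preserves degrees, and it is injective because $f^m_p(\1)=\pi_pm$. Let $b$ be even. By (\ref{linear}) and (\ref{action}), $b_rf^m$ and $f^{b_rm}$ agree on $V^+$. Both vanish on $V^-$, so they are equal. \qed

\section{Rationality of $V_L^+$}

In this section we transfer complete reducibility from $W$ to $M$. We identify $M$ with its image in $W$.

\begin{lem}\label{summand}
Let $K$ be a graded $V^+$-submodule of $M$, and let $V\cdot K\subset W$ be the span of the $a_rw$ with $a\in V$, $r\in\frac12\Z$ and $w\in K$. Then $V\cdot K$ is stable under all the $a_r$, and $K$ is a direct summand of $V\cdot K$ as a graded $V^+$-module.
\end{lem}

\pf Form $G$ as in (\ref{comm}) from homogeneous $a,b$ and $w\in K\cap M(q)$. The component of $G$ in any one degree of $W$ is a finite sum $\sum_sw_sz_1^sz_2^{n-s}$. By (\ref{assoc}), the series $\sum_sw_s(1+z_0)^s$ has coefficients in the graded subspace $V\cdot K$. The $(1+z_0)^s$ are linearly independent, so all the $w_s$ lie in $V\cdot K$. Hence so do the coefficients of $Y_W(a,z_1)Y_W(b,z_2)w=(z_1-z_2)^{-N}G$. This proves the first assertion.

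Let $W^-$ consist of the $f\in W$ with $f_p(V^+)=0$ for all $p$. The elements of $M$ vanish on $V^-$, so $M\cap W^-=0$. By (\ref{action}), $W^-$ is a graded $V^+$-submodule which contains $a_rK$ for all odd $a$. Therefore $V\cdot K=K\oplus\big((V\cdot K)\cap W^-\big)$. \qed

\begin{proposition}\label{general}
Let $V$ be a vertex operator algebra with an involution $\theta$ and a vector $h$ satisfying (\ref{H}). If $V$ is rational and $\theta$-rational, then $V^+$ is rational.
\end{proposition}

\pf Let $M$ be an admissible $V^+$-module and $K$ a graded submodule. Let $A$ be the algebra of operators on $W$ generated by all the $a_r$ and the projections onto the $W(q)$. By Theorem \ref{embed} and the hypothesis, $W^0$ and $W^1$ are semisimple $A$-modules, and hence so is $W$. By Lemma \ref{summand}, $V\cdot K$ is an $A$-submodule, so it has an $A$-stable complement. By the same lemma, $K$ is then a direct summand of $W$ as a graded $V^+$-module. Restricting the projection $W\to K$ to $M$ shows that $K$ is a direct summand of $M$. Thus $M$ is completely reducible. \qed

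\medskip
If $L=0$, then $V_L^+=\C$ is rational. Otherwise $V_L$ satisfies the hypotheses of Proposition \ref{general}, by (\ref{H}) and Theorem \ref{lattice}. This proves the main theorem of \cite{DJL}.

\begin{theorem}
For every positive definite even lattice $L$, the vertex operator algebra $V_L^+$ is rational.
\end{theorem}

\end{document}
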